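\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Leb}{\operatorname{Leb}}

\title{Sharp intrinsic dimension rates\\ for entropic optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the worst-case error of the empirical entropic optimal transport value, for every sample size $n$ and every regularization parameter $\eps\ge0$. Only one of the two distributions is assumed to be $d$-dimensional. The minimum intrinsic dimension bound $\eps^{-d/2}/\sqrt n$ improves to $h^{1-d/2}/\sqrt n$ for Lipschitz costs with $d>2$, and to $h^{1-d/4}/\sqrt n$ for smooth costs with $d>4$. Here $h$ is $\eps$ times an explicit logarithm, truncated to lie between the un-regularized rate and $1$. We also settle the remaining dimensions. In particular, for the quadratic cost in dimension four the rate is $1/\sqrt n$ with no logarithm, even at $\eps=0$. Finally, for Lipschitz costs and a density bounded below, we bound the bias by $\eps^{1-d}/n$ when $d\ge3$, and this exponent is optimal.
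\end{abstract}

\section{Introduction}

Optimal transport (OT) compares two probability measures through the cheapest coupling between them. In computations the problem is usually penalized by an entropy~\cite{Cut13}. For a cost $c$ and $\eps\ge0$, the resulting value is
\[
S_\eps(\mu,\nu):=\inf_{\pi\in\Pi(\mu,\nu)}\Big\{\int c\,d\pi+\eps\KL(\pi\,\|\,\mu\otimes\nu)\Big\},
\]
where $\Pi(\mu,\nu)$ is the set of couplings, and the penalty is omitted when $\eps=0$.

\subsection{Estimating the entropic OT value}

Let $\hat\mu,\hat\nu$ be the empirical measures of independent iid samples of size $n$ from $\mu,\nu$. We abbreviate $S:=S_\eps(\mu,\nu)$ and $\hat S:=S_\eps(\hat\mu,\hat\nu)$. For fixed $\eps>0$, the error $|\hat S-S|$ is of order $1/\sqrt n$, with a constant that deteriorates as $\eps\to0$~\cite{GCB19,MNW19}. Stromme showed that this constant is controlled by the simpler of the two measures, a phenomenon he named minimum intrinsic dimension (MID) scaling. Write $\mathcal N(\nu,t)$ for the number of closed balls of radius $t$ needed to cover $\supp\nu$.

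\begin{theorem}[\cite{Str23}]\label{thm:old}
If $|c|\le1$ and $c$ is $L$-Lipschitz in each variable, then
\[
\E|\hat S-S|\lesssim(1+\eps)\sqrt{\frac{\mathcal N(\mu,\eps/L)\wedge\mathcal N(\nu,\eps/L)}{n}}.
\]
\end{theorem}

\subsection{The exact dependence on the regularization}

In dimension $d$, Theorem~\ref{thm:old} gives $\eps^{-d/2}/\sqrt n$. At $\eps=n^{-1/d}$ this is of constant order, although the un-regularized rate for $d>2$ is $n^{-1/d}$. The bound also gains nothing from smoothness of the cost. We therefore ask:
\begin{center}
\emph{If one marginal is $d$-dimensional, what is the worst-case order\\ of $\E|\hat S-S|$ as a function of both $n$ and $\eps$?}
\end{center}

\paragraph*{Contributions.}
We answer this question for Lipschitz costs and for smooth costs, in every dimension. The answer involves the scale
\begin{equation}\label{eq:h}
h_\alpha:=\min\Big\{1,\ \max\big\{n^{-1/\alpha},\ \eps\log(3+n\eps^{\alpha})\big\}\Big\}.
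\end{equation}
The worst-case value of $\sqrt n\,\E|\hat S-S|$ has the following order.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|lll}
Lipschitz costs & $1$\quad$(d<2)$ & $\log(3/h_2)$\quad$(d=2)$ & $h_d^{\,1-d/2}$\quad$(d>2)$\\ \hline
Smooth costs & $1$\quad$(d<4)$ & $1$\quad$(d=4)$ & $h_{d/2}^{\,1-d/4}$\quad$(d>4)$
\end{tabular}
\end{center}
The upper bounds in the first row follow from a strengthening of Theorem~\ref{thm:old} that needs no further assumption. In the last column, no other estimator does better by more than a power of $\log(3/h)$. We also find the optimal power of $\eps$ in the $1/n$ bound on the bias from~\cite{Str23}.

\paragraph*{Organization of the paper.}
Section~\ref{sec:background} gives the assumptions and Section~\ref{sec:results} the results. Section~\ref{sec:prelim} proves the local estimate on which all our upper bounds rest. Sections~\ref{sec:lip} and~\ref{sec:smooth} treat Lipschitz and smooth costs. Appendix~\ref{app:matching} proves a matching estimate, and Appendix~\ref{app:lower} contains the lower bounds.

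\paragraph*{Related work.}
The closest recent work is by Gonz\'alez-Sanz, Nutz and Stromme~\cite{GNS26}, who treat general convex penalties. For entropic OT with Lipschitz cost, their slow rate has the same power $\eps^{-d/2}$ as Theorem~\ref{thm:old}, and they bound the variance uniformly in $\eps$. When both marginals have densities bounded above and below on convex sets, they bound the bias by $\eps^{-4d-2}/n$, compared with $\eps^{-9d-6}/n$ on manifolds in~\cite{Str23}. Rigollet and Stromme~\cite{RS22} had earlier obtained dimension-free bounds that are exponential in $1/\eps$.

For smooth costs, the parametric bounds that we know have a power of $1/\eps$ close to $d/2$ or larger~\cite{GCB19,MNW19,CRL20,PNW21,GH24}. Ours is $d/4-1$. Groppe and Hundrieser~\cite{GH24} also extend the un-regularized rates $n^{-1/d}$ and $n^{-2/d}$ of~\cite{HSM24} to entropic OT. For the quadratic cost with $d=4$ and $\eps=0$, the standard bound is $\log n/\sqrt n$~\cite{FG15,CRL20,HSM24}, and the logarithm is still present in the recent account~\cite{KW26}. Minimax lower bounds for $\eps=0$ appear in~\cite{NWR22,MNW24}.

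Our proofs use several known ideas. The comparison of entropic densities on small cells is from~\cite{Str23}, and Lemma~\ref{lem:local} is a localized form of the bias bound in~\cite{RS22}, which we prove with the rounding scheme of~\cite{AWR17}. Multiscale partitions are classical in this subject~\cite{Dud69,FG15,WB19}. For smooth costs we use cyclical invariance~\cite{BGN22} and Minty's coordinates~\cite{Min62}. The latter were applied to the entropic approximation error in~\cite{CPT23} and to empirical un-regularized OT in~\cite{KW26}.

\paragraph*{Notation.}
We write $P(F)=\int F\,dP$, and $P(F\mid A)$ for the average over $A$. The symbols $\lesssim,\asymp$ and the letter $C$ involve constants that depend only on the parameters named in the statement being proved. They never depend on $n$ or $\eps$.

\section{Assumptions and background on entropic OT}\label{sec:background}

\subsection{Assumptions on the cost}

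Throughout, $\mu$ and $\nu$ are Borel probability measures on Polish spaces $\X$ and $\Y$, and $c$ is continuous with $|c|\le1$. We use one of two assumptions. Neither restricts $\mu$, and the roles of the two measures can of course be exchanged.

\begin{assumption}[Lipschitz cost]\label{as:lip}
The space $\Y=\supp\nu$ is a compact subset of a Euclidean space, and $c(x,\cdot)$ is $L$-Lipschitz for every $x$. We set $N(t):=\mathcal N(\nu,t/L)$.
\end{assumption}

\begin{assumption}[Smooth cost]\label{as:smooth}
We have $\Y=[0,1]^d$. For every $x$, the gradient $\nabla_yc(x,\cdot)$ exists, has norm at most $1$, and is $1$-Lipschitz.
\end{assumption}

\subsection{Duality}

Let $\eps>0$. There are bounded potentials $f,g$ such that $p(x,y):=e^{(f(x)+g(y)-c(x,y))/\eps}$ satisfies
\begin{equation}\label{eq:schrodinger}
\nu(p(x,\cdot))=1=\mu(p(\cdot,y))\qquad\text{for all }x\in\X,\ y\in\Y.
\end{equation}
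For any such pair, $\pi:=p\,(\mu\otimes\nu)$ is optimal and $S_\eps(\mu,\nu)=\mu(f)+\nu(g)$; see~\cite{DMG20,Nut21}. Weak duality gives
\begin{equation}\label{eq:subgradient}
S_\eps(\mu',\nu)\ge\mu'(f)+\nu(g)\qquad\text{for every probability measure }\mu'.
\end{equation}
By~\eqref{eq:schrodinger}, each potential has oscillation at most $2$, and
\[
|g(y)-g(y')|\le\varrho(y,y'):=\sup_x|c(x,y)-c(x,y')|.
\]
The cross-difference $\Box(x,y;x',y'):=c(x,y')+c(x',y)-c(x,y)-c(x',y')$ satisfies
\begin{equation}\label{eq:cyclic}
p(x,y)\,p(x',y')=e^{\Box(x,y;x',y')/\eps}\,p(x,y')\,p(x',y).
\end{equation}

Since $S_\eps\downarrow S_0$ as $\eps\downarrow0$~\cite{Nut21}, it suffices to prove our upper bounds for $\eps>0$.

\paragraph*{Changes of variable.}
Suppose $\nu=\Psi_\#\nu_0$ for a continuous map $\Psi$. Then $(f,g\circ\Psi)$ solves~\eqref{eq:schrodinger} for $(\mu,\nu_0)$ and the cost $c(x,\Psi(y))$. The same holds for empirical measures. So $S$ and the law of $\hat S$ are unchanged when $\nu$ is replaced by its lift $\nu_0$.

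\section{Main results}\label{sec:results}

\subsection{Sharp MID scaling for Lipschitz costs}

\begin{theorem}[Multiscale MID bound]\label{thm:general}
Under Assumption~\ref{as:lip}, for all $\eps,\delta>0$ and with numerical constants,
\begin{equation}\label{eq:general}
\E|\hat S-S|\lesssim\frac1{\sqrt n}\int_0^1\sqrt{N(t\vee\delta)}\,dt+\delta\min\Big\{1,\ \frac{e^{16\delta/\eps}N(\delta)}n\Big\}.
\end{equation}
In particular,
\begin{equation}\label{eq:simple}
\E|\hat S-S|\lesssim\frac1{\sqrt n}\int_0^1\sqrt{N(t\vee\eps)}\,dt.
\end{equation}
\end{theorem}

The integrand in~\eqref{eq:simple} is at most $\sqrt{N(\eps)}$, so this contains Theorem~\ref{thm:old}. In dimension $d>2$ it gains a factor $\eps$. Taking $\delta$ logarithmically larger than $\eps$ gains more, and gives the exact rate.

\begin{theorem}[Sharp rate for Lipschitz costs]\label{thm:lip}
Fix real numbers $d>0$ and $A\ge2$. For all $n\ge1$ and $\eps\ge0$,
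\[
\sup\E|\hat S-S|\asymp\frac1{\sqrt n}\cdot
\begin{cases}1,&d<2,\\ \log(3/h_2),&d=2,\\ h_d^{\,1-d/2},&d>2.\end{cases}
\]
The supremum is over all $(c,\mu,\nu)$ that satisfy Assumption~\ref{as:lip} with $N(t)\le At^{-d}$ for $0<t\le1$. The constants depend only on $d$ and $A$. For integer $d\ge3$, the lower bound already holds for $c=\|x-y\|/\sqrt d$ on $[0,1]^d$.
\end{theorem}

\subsection{Sharp MID scaling for smooth costs}

\begin{theorem}[Sharp rate for smooth costs]\label{thm:smooth}
For all integers $d,n\ge1$ and all $\eps\ge0$,
\[
\sup\E|\hat S-S|\asymp\frac1{\sqrt n}\cdot
\begin{cases}1,&d\le4,\\ h_{d/2}^{\,1-d/4},&d>4.\end{cases}
\]
The supremum is over all $(c,\mu,\nu)$ that satisfy Assumption~\ref{as:smooth}, and the constants depend only on $d$. The lower bound already holds for $c=\|x-y\|^2/(2d)$ on $[0,1]^d$.
\end{theorem}

For $d>4$ there are thus three regimes. If $\eps\le n^{-2/d}$, regularization does not help and the rate is $n^{-2/d}$. If $\eps\log(3+n)\ge1$, the rate is $n^{-1/2}$. In between it is
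\[
\frac{\big(\eps\log(3+n\eps^{d/2})\big)^{1-d/4}}{\sqrt n}.
\]

\begin{example}[Quadratic cost and an embedded manifold]
Let $c=\|x-y\|^2$ on $\R^D$, let $\mu$ be any measure on the unit ball, and let $\nu$ be any measure on a compact $C^2$ submanifold of dimension $d$. Place finitely many charts on disjoint subcubes and join them with cutoff functions. This gives a $C^2$ map $\Psi:[0,1]^d\to\R^D$ whose image contains the manifold. After lifting $\nu$ and rescaling the cost, the upper bound of Theorem~\ref{thm:smooth} applies, with a constant depending only on the manifold.
\end{example}

\begin{example}[Dimension four]
Take $\eps=0$ and $\mu=\nu$, and use convexity of $W_2^2$ to remove one sample. We obtain $\E W_2^2(\hat\mu,\mu)\le C/\sqrt n$ for every $\mu$ on $[0,1]^4$, with a numerical constant $C$.
\end{example}

\paragraph*{Remarks on tightness.}
Theorems~\ref{thm:lip} and~\ref{thm:smooth} concern the plug-in estimator. Other estimators can gain at most a logarithmic factor.

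\begin{theorem}[Minimax lower bound]\label{thm:minimax}
Consider the class of Theorem~\ref{thm:lip} with $\alpha=d$, or that of Theorem~\ref{thm:smooth} with $\alpha=d/2$. If $\alpha>2$, then every estimator $\tilde S$, even one that knows $c$ and $\mu$, satisfies
\[
\sup\E|\tilde S-S|\gtrsim\frac{h_\alpha^{1-\alpha/2}}{\sqrt n\,\log^{\alpha-1}(3/h_\alpha)},
\]
with a constant depending only on $d$.
\end{theorem}

We do not determine the exact logarithmic factor in the minimax risk. A logarithmic gap also remains in the known results for $\eps=0$~\cite{NWR22,KW26}.

\subsection{Fast rates for the bias}

Our lower bounds use measures whose supports have gaps. Without gaps the bias is smaller.

\begin{theorem}[Optimal exponent in the fast rate]\label{thm:fast}
Suppose Assumption~\ref{as:lip} holds with $\Y=[0,1]^d$, $d\ge3$, and $\nu\ge a\Leb$ for some $a>0$. Then for $0<\eps\le L$,
\[
0\le\E\hat S-S\lesssim\frac\eps n\Big(\frac L\eps\Big)^d,
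\]
with a constant depending only on $d$ and $a$. No bound of the form $C\eps^{-\gamma}/n$ with $\gamma<d-1$ holds in this setting.
\end{theorem}

The theorem extends to densities bounded below on a convex body, since such a body is bi-Lipschitz equivalent to a cube. It also covers the compact connected smooth manifolds of~\cite{Str23}. To see this, triangulate the manifold and glue its top-dimensional simplices only along a spanning tree of the dual graph. The result is a piecewise linear ball. This gives a Lipschitz surjection $\Psi$ from the cube with $\Psi_\#\Leb\le C\nu$, so $\nu$ has a lift $\nu_0\ge C^{-1}\Leb$. Thus the powers $9d+6$ in~\cite{Str23} and $4d+2$ in~\cite{GNS26} both become $d-1$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Reduction to one sample}

\begin{lemma}\label{lem:onesample}
Fix $c$ and $\nu$. Suppose that, for every $\mu$, both $\E S_\eps(\hat\mu,\nu)$ and $\E S_\eps(\mu,\hat\nu)$ are at most $S_\eps(\mu,\nu)+B$. Then
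\[
0\le\E\hat S-S\le2B\qquad\text{and}\qquad\E|\hat S-S|\le2B+\sqrt{2/n}.
\]
\end{lemma}

\begin{proof}
Pass from $(\mu,\nu)$ to $(\hat\mu,\nu)$ and then, conditionally on $\hat\mu$, to $(\hat\mu,\hat\nu)$. By~\eqref{eq:subgradient} and the hypothesis, each step raises the expected value by an amount in $[0,B]$. Also by~\eqref{eq:subgradient}, changing one of the $2n$ observations changes $\hat S$ by at most $2/n$. The Efron--Stein inequality gives $\Var\hat S\le2/n$; compare~\cite{GNS26}.
\end{proof}

We describe the case where $\mu$ is sampled. When $\nu$ is sampled we use the same notation with the variables exchanged, so that $u$ below always belongs to the sampled side.

Let $(f+u,g+v)$ be potentials for $(\hat\mu,\nu)$, and define the probability measures
\[
\tilde\pi:=p\,(\hat\mu\otimes\nu),\qquad\pi':=e^{(u+v)/\eps}\,\tilde\pi.
\]
Then $\tilde\pi$ has first marginal $\hat\mu$, and $\pi'$ is the optimal coupling of $\hat\mu$ and $\nu$. The one-sample bias equals $\E\Delta$, where
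\begin{equation}\label{eq:Delta}
\Delta:=\hat\mu(u)+\nu(v)=\eps\KL(\pi'\,\|\,\tilde\pi).
\end{equation}
With $\pi_x:=p(x,\cdot)\nu$, the measure $\tilde\pi=\frac1n\sum_i\delta_{x_i}\otimes\pi_{x_i}$ is an average of iid probability measures with mean $\pi$. Hence, for every Borel set $E$,
\begin{equation}\label{eq:variance}
\E(\tilde\pi(E)-\pi(E))^2\le\pi(E)/n.
\end{equation}

\subsection{The local estimate}

A \emph{$\tau$-tiling} is a finite partition of $\X\times\Y$ into Borel rectangles $R_k=X_k\times Y_k$ such that $|\Box|\le\tau$ on each $R_k\times R_k$. Put
\[
w_k:=\pi(R_k),\quad\hat w_k:=\tilde\pi(R_k),\quad U_k:=\tilde\pi(u\mid R_k),\quad V_k:=\pi(v\mid R_k).
\]
We discard the tiles with $w_k=0$, for which $\hat w_k=0$ almost surely. Then
\begin{equation}\label{eq:split}
\Delta=\sum_k\hat w_kU_k+\sum_kw_kV_k.
\end{equation}
The next lemma says that fluctuations inside a tile cost only $O(1/n)$. What remains is to move mass between tiles.

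\begin{lemma}[Local estimate]\label{lem:local}
For a $\tau$-tiling there are random variables $D_k\in[0,\tau]$, equal to $\tau$ when $\hat w_k=0$, such that
\begin{gather}
U_k+V_k\le\eps\log\frac{\pi'(R_k)}{\hat w_k}+D_k\qquad\text{whenever }\hat w_k>0,\label{eq:local}\\
\E[(w_k\vee\hat w_k)D_k]\le8\tau e^{4\tau/\eps}/n.\label{eq:localmean}
\end{gather}
\end{lemma}

\begin{proof}
Let $\omega=e^{\tau/\eps}$. Let $\hat\mu_k$ be the first marginal of $\tilde\pi(\cdot\mid R_k)$, and $\nu_k$ the second marginal of $\pi(\cdot\mid R_k)$. By~\eqref{eq:cyclic}, any two of the laws $\pi_x(\cdot\mid Y_k)$, $x\in X_k$, have density ratio in $[\omega^{-1},\omega]$. Since $\nu_k$ is a mixture of these laws,
\[
\pi_x(\cdot\mid Y_k)=q(x,\cdot)\,\nu_k,\qquad\omega^{-1}\le q\le\omega,\qquad\tilde\pi(\cdot\mid R_k)=q\,(\hat\mu_k\otimes\nu_k).
\]
For every coupling $\gamma$ of $\hat\mu_k$ and $\nu_k$, the Gibbs variational inequality gives
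\[
U_k+V_k=\gamma(u+v)\le\eps\log\frac{\pi'(R_k)}{\hat w_k}+\eps\KL\big(\gamma\,\|\,q\,(\hat\mu_k\otimes\nu_k)\big).
\]
For the product coupling, the last term is at most $\tau$.

For a second choice, set $r(y)=\hat\mu_k(q(\cdot,y))$ and
\[
t=\nu_k((r-1)_+)=\nu_k((1-r)_+),\qquad b(x)=\nu_k\big(q(x,\cdot)(1-1/r)_+\big).
\]
Then $\hat\mu_k(b)=t$ and $0\le b\le\omega t$. Therefore
\[
q'(x,y):=\frac{q(x,y)}{r(y)\vee1}+\frac{b(x)(1-r(y))_+}t
\]
is the density of a coupling, where the last term is omitted if $t=0$. It satisfies $|q'-q|\le\omega|r-1|$. Bounding the KL divergence by the $\chi^2$ divergence proves~\eqref{eq:local} with
\[
D_k:=\min\big\{\tau,\ \eps\omega^3\|r-1\|_{L^2(\nu_k)}^2\big\}.
\]

Let $s(x)=\mathbf 1_{X_k}(x)\pi_x(Y_k)\in[0,1]$. Then $\hat w_k(r-1)=\frac1n\sum_is(x_i)(q(x_i,\cdot)-1)$ is an average of centered iid elements of $L^2(\nu_k)$. Since $\|q(x,\cdot)-1\|^2_{L^2(\nu_k)}\le\omega-1$, its expected squared norm is at most $(\omega-1)w_k/n$. On the event $\{\hat w_k\ge w_k/2\}$ we have $(w_k\vee\hat w_k)/\hat w_k^2\le4/w_k$. This event therefore contributes at most $4\eps\omega^3(\omega-1)/n\le4\tau\omega^4/n$ to~\eqref{eq:localmean}. By~\eqref{eq:variance},
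\begin{equation}\label{eq:cheb}
w_k\,\mathbb P(\hat w_k<w_k/2)\le4/n,
\end{equation}
so its complement contributes at most $4\tau/n$.
\end{proof}

The single tile $\X\times\Y$ is a $4$-tiling, and so we always have
\begin{equation}\label{eq:onetile}
\E\Delta\le\min\{4,\ 32e^{16/\eps}/n\}.
\end{equation}

\subsection{Properties of the scale}

\begin{lemma}\label{lem:scale}
Let $h=h_\alpha$ and $m:=nh^\alpha\ge1$.
\begin{enumerate}
\item[(i)] If $m>1$, then $h\le\eps\log(3+m)$.
\item[(ii)] If $h<1$, then $\eps\le h$ and $\eps\log(3+m)\le(1+\alpha)h$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m>1$, then $h\le\eps\log(3+n\eps^\alpha)$. This gives (i) when $\eps\le h$, and (i) is trivial otherwise. If $h<1$, then $h\ge\eps\log(3+n\eps^\alpha)\ge\eps$. Hence $\log(3+m)\le\log(3+n\eps^\alpha)+\alpha\log(h/\eps)\le(1+\alpha)h/\eps$.
\end{proof}

\section{Proofs for Lipschitz costs}\label{sec:lip}

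\subsection{Reduction to cell masses}

Partition $\Y$ into Borel cells $Q_1,\dots,Q_K$ of $\varrho$-diameter at most $2\delta$. The rectangles $\X\times Q_k$ form a $4\delta$-tiling. Let $F$ be the change in the potential on $\Y$, and let $\beta$ be the $\Y$-marginal of $\pi'$. Thus $(F,\beta)=(v,\nu)$ if $\mu$ is sampled, and $(F,\beta)=(u,\hat\nu)$ if $\nu$ is sampled. In both cases $|F(y)-F(y')|\le2\varrho(y,y')$.

Set $F_k:=\beta(F\mid Q_k)$. If $\beta(Q_k)=0$, set instead $F_k:=F(y_k)$ for a fixed $y_k\in Q_k$. Write $\eta:=\hat w-w$.

\begin{lemma}\label{lem:cells}
Whichever marginal is sampled, $\Delta\le\mathcal D+|\sum_k\eta_kF_k|$ for a random variable $\mathcal D\ge0$ with
\[
\E\mathcal D\lesssim\delta\min\{1,\ e^{16\delta/\eps}K/n\}.
\]
\end{lemma}

\begin{proof}
Take $\mathcal D=\sum_k(w_k\vee\hat w_k)D_k$, whose mean is bounded by Lemma~\ref{lem:local}. If $\mu$ is sampled, write~\eqref{eq:split} as $\sum_k\hat w_k(U_k+V_k)-\sum_k\eta_kV_k$. Then apply~\eqref{eq:local} and the inequality $\sum_k\hat w_k\log(\pi'(R_k)/\hat w_k)\le0$.

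If $\nu$ is sampled, write~\eqref{eq:split} as $\sum_kw_k(F_k+V_k)+\sum_k\eta_kF_k$. It suffices to show that $F_k+V_k\le D_k$. When $\hat w_k>0$ this is~\eqref{eq:local}, because now $\pi'(R_k)=\hat w_k$. When $\hat w_k=0$, note that the $\X$-marginal of $\pi(\cdot\mid R_k)$ is at most $e^{4\delta/\eps}p(\cdot,y_k)\mu$. Jensen's inequality and~\eqref{eq:schrodinger} for the pair $(\mu,\hat\nu)$ give
\[
e^{(F_k+V_k)/\eps}\le e^{4\delta/\eps}\int e^{(u(y_k)+v(x))/\eps}p(x,y_k)\,d\mu(x)=e^{4\delta/\eps}=e^{D_k/\eps}.\qedhere
\]
\end{proof}

\subsection{Slow rates}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $\delta>1$, the bound~\eqref{eq:general} follows from~\eqref{eq:onetile} and Lemma~\ref{lem:onesample}. So let $\delta\le1$, put $\delta_j=4^j\delta$, and let $J$ be the first index with $\delta_J>1$.

Let $\mathcal P_0$ be a partition into at most $N(\delta)$ cells of $\varrho$-diameter at most $2\delta$. For $0<j<J$, form $\mathcal P_j$ by grouping the members of $\mathcal P_{j-1}$ according to the first ball they meet in a minimal cover at radius $\delta_j/L$. Put $\mathcal P_J=\{\Y\}$. Then $|\mathcal P_j|\le N(\delta_j)$, and by induction the members of $\mathcal P_j$ have $\varrho$-diameter at most $4\delta_j$.

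Choose one value of $F$ in each member of $\mathcal P_j$, $j\ge1$, and telescope. Since $\eta$ has total mass zero,
\[
\Big|\sum_k\eta_kF_k\Big|\le32\sum_{j<J}\delta_j\sum_{P\in\mathcal P_j}|\eta(P)|.
\]
By~\eqref{eq:variance} and Cauchy--Schwarz, the right side has mean at most
\[
32\sum_{j<J}\delta_j\sqrt{N(\delta_j)/n}\lesssim\frac1{\sqrt n}\int_0^1\sqrt{N(t\vee\delta)}\,dt.
\]
Lemmas~\ref{lem:cells} and~\ref{lem:onesample} now give~\eqref{eq:general}. For~\eqref{eq:simple}, take $\delta=\eps$ and use $\min\{1,t\}\le\sqrt t$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:lip}]
Let $h=h_d$ and $m=nh^d$, and take $\delta=h/32$. The first term in~\eqref{eq:general} is at most a constant times the stated rate. We have $N(\delta)/n\lesssim1/m$. By Lemma~\ref{lem:scale}(i), either $m=1$ or $e^{16\delta/\eps}\le2\sqrt m$. In both cases the second term is $\lesssim h/\sqrt m=h^{1-d/2}/\sqrt n$, which suffices.
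\end{proof}

\subsection{Fast rates}

Here we control $F$ by $\Delta$ itself, instead of by its Lipschitz constant.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:fast}]
Divide the cube into $K=M^d$ equal cells, where $M=\lceil L/\eps\rceil$. Then $w_k\ge a/K$, and Lemma~\ref{lem:cells} applies with $\E\mathcal D\lesssim\eps K/n$. Write $k\sim k'$ if the cells share a facet, and put
\[
\mathcal E:=\frac1K\sum_{k\sim k'}(F_k-F_{k'})^2.
\]

The KL divergence dominates the squared Hellinger distance, so~\eqref{eq:Delta} gives
\[
\Delta\ge\eps\int\big(1-e^{-(u+v)/(2\eps)}\big)^2d\pi'.
\]
Let $B=Q_k\cup Q_{k'}$ with $k\sim k'$ and $\beta(B)>0$. Under $\pi'$, the law of $y$ given $x$ and $y\in B$ is within constant factors of $\beta(\cdot\mid B)$. Also $F/\eps$ has bounded oscillation on $B$. For a positive random variable $G$, we have $\inf_{\lambda}\E(1-\lambda G)^2=\Var G/\E G^2$. Apply this for each $x$ with $G=e^{-F/(2\eps)}$ to obtain
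\begin{align*}
\eps^2\int_{\X\times B}\big(1-e^{-(u+v)/(2\eps)}\big)^2d\pi'
&\gtrsim\beta(B)\Var_{\beta(\cdot\mid B)}F\\
&\gtrsim\big(\beta(Q_k)\wedge\beta(Q_{k'})\big)(F_k-F_{k'})^2.
\end{align*}
We use this when both cells have at least half of their $\nu$-mass under $\beta$. For the other pairs we use $|F_k-F_{k'}|\lesssim\eps$. Each cell has at most $2d$ neighbors, so
\[
\mathcal E\lesssim\eps\Delta+\eps^2\mathcal B,\qquad\mathcal B:=\sum_kw_k\mathbf 1\{\hat w_k<w_k/2\}.
\]
By~\eqref{eq:cheb}, $\E\mathcal B\le4K/n$.

The Laplacian of the grid has cosine eigenvectors $\phi_j$, $j\in\{0,\dots,M-1\}^d$, which are orthonormal for the uniform measure and bounded by $2^{d/2}$. The eigenvalues are $\lambda_j\asymp\|j\|^2/M^2$. Since $\eta(\phi_0)=0$, Cauchy--Schwarz gives
\[
\Big|\sum_k\eta_kF_k\Big|\le\sqrt{\mathcal E\mathcal R},\qquad\mathcal R:=\sum_{j\ne0}\frac{\eta(\phi_j)^2}{\lambda_j}.
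\]
Each $\eta(\phi_j)$ is a centered average of bounded iid variables. Hence $\E\mathcal R\lesssim n^{-1}M^2\sum_{j\ne0}\|j\|^{-2}\lesssim K/n$, because $d\ge3$. Lemma~\ref{lem:cells} and Young's inequality give $\Delta\lesssim\mathcal D+\eps\mathcal R+\eps\mathcal B$. So $\E\Delta\lesssim\eps K/n$, and Lemma~\ref{lem:onesample} completes the proof.
\end{proof}

\section{Proofs for smooth costs}\label{sec:smooth}

We now prove the upper bound in Theorem~\ref{thm:smooth}. The plan is to tile by both the position $y$ and the gradient of the cost, which allows cells of side $\sqrt h$ in place of $h$. The tiles are then indexed by $\Z^{2d}$, but we show that their mass concentrates on $d$-dimensional Lipschitz graphs.

Let $h=h_{d/2}$ and $m=nh^{d/2}$. If $\eps\log(3+n)\ge32$, then~\eqref{eq:onetile} gives $\E\Delta\lesssim n^{-1/2}$ and we are done. Otherwise we have
\begin{equation}\label{eq:epsh}
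\eps\le\eps\log(3+m)\lesssim h.
\end{equation}
This is immediate if $h=1$, and follows from Lemma~\ref{lem:scale}(ii) if $h<1$.

\subsection{A tiling by position and gradient}

Put $\zeta(x,y)=y-\nabla_yc(x,y)$. The function $c(x,y)-\|y\|^2/2$ is concave in $y$ and has the same cross-difference as $c$. Therefore
\[
\Box(x,y;x',y')\le\langle\zeta(x',y')-\zeta(x,y),\,y'-y\rangle.
\]
Let $\ell$ be the reciprocal of an integer. Partition $[0,1]^d$ into cubes of side $\ell$ with lower corners $\ell b$, $b\in\Z^d$. For $k=(a,b)\in\Z^d\times\Z^d$, let $Y_k$ be the cube with corner $\ell b$, and let
\[
X_k:=\{x:\ \zeta(x,\ell b)\in\ell a+[0,\ell)^d\}.
\]
The nonempty rectangles $R_k=X_k\times Y_k$ partition $\X\times\Y$, and their labels satisfy $\ell\|k\|\lesssim1$. On $R_k$, the pair $(\zeta(x,y),y)$ is within $C\ell$ of $\ell k$. For a shift $j=(j_1,j_2)\in\Z^d\times\Z^d$ we have two properties.
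\begin{enumerate}
\item[(T1)] On $R_k\times R_{k+j}$, $\ \Box\le\ell^2\big(\langle j_1,j_2\rangle+C_1(1+\|j\|)\big)$, where $C_1=C_1(d)\ge1$.
\item[(T2)] For fixed $j$, the rectangles $X_k\times Y_{k+j}$ are pairwise disjoint.
\end{enumerate}
For (T2), note that $y$ determines $b+j_2$, hence $b$, and then $x$ determines $a$. Both properties are preserved when the variables are exchanged, so the argument below applies whichever marginal is sampled.

Since $\Box$ changes sign when $y$ and $y'$ are swapped, (T1) shows that we have a $\tau$-tiling with $\tau=C_1\ell^2$. Choose $\ell=1/\lceil\sqrt{12C_1/h}\rceil$. By~\eqref{eq:epsh} and Lemma~\ref{lem:scale}(i),
\begin{equation}\label{eq:ell}
\eps\lesssim\ell^2\asymp h,\qquad\ell^{-d}/n\asymp1/m,\qquad e^{4\tau/\eps}\le(3+m)^{1/3}\ \text{ if }m>1.
\end{equation}

\begin{lemma}[Decomposition into graphs]\label{lem:graphs}
The labels with $w_k>0$ can be partitioned into deterministic classes $\Gamma$ such that $\sum_\Gamma w(\Gamma)^{1/4}\lesssim1$, and such that
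\[
\|k-k'\|^2\le2\|(a+b)-(a'+b')\|^2
\]
whenever $k=(a,b)$ and $k'=(a',b')$ are in the same class. In particular, $|\Gamma|\lesssim\ell^{-d}$.
\end{lemma}

\begin{proof}
Call a shift $j$ \emph{bad} if $\langle j_1,j_2\rangle<-\|j\|^2/4$. If $j$ is bad and $\|j\|\ge16C_1$, then~\eqref{eq:cyclic} and (T1) give
\[
w_kw_{k+j}\le e^{-\ell^2\|j\|^2/(8\eps)}\,\pi(X_k\times Y_{k+j})\,\pi(X_{k+j}\times Y_k).
\]
Take square roots and sum over $k$. Cauchy--Schwarz, (T2) and~\eqref{eq:ell} yield
\[
\sum_k\sqrt{w_kw_{k+j}}\le e^{-\|j\|^2/C}.
\]
Let $\lambda(k)$ be the largest value of $\lceil\|j\|\rceil$ among bad shifts with $w_{k+j}\ge w_k$, and let $\lambda(k)=0$ if there is no such shift. For all sufficiently large $l$, and hence for all $l\ge0$ after adjusting constants, the last display gives
\[
w(\{\lambda=l\})\lesssim\sum_{\|j\|>l-1}e^{-\|j\|^2/C}\lesssim e^{-l^2/C'}.
\]
Split $\{\lambda=l\}$ into its $(l+1)^{2d}$ residue classes modulo $l+1$. These are the classes $\Gamma$, and the sum of $w(\Gamma)^{1/4}$ is bounded.

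Take two distinct labels $k$ and $k+j$ in one class, named so that $w_{k+j}\ge w_k$. Then $\|j\|\ge l+1>\lambda(k)$, so $j$ is not bad. Consequently $\|j_1+j_2\|^2=\|j\|^2+2\langle j_1,j_2\rangle\ge\|j\|^2/2$.
\end{proof}

\subsection{Moving mass between tiles}

Define
\[
\mathcal W:=\min_{\kappa\in\Pi(\hat w,w)}\sum_{k,k'}\kappa_{kk'}\,\ell^2\|k-k'\|^2.
\]

\begin{lemma}\label{lem:between}
We have $\Delta\lesssim\sum_k\hat w_kD_k+\mathcal W+h/m$.
\end{lemma}

\begin{proof}
Let $\kappa$ attain $\mathcal W$. By~\eqref{eq:split}, $\Delta=\sum_{k,k'}\kappa_{kk'}(U_k+V_{k'})$, where only terms with $\kappa_{kk'}>0$ are included. For the diagonal terms, use~\eqref{eq:local}, $\kappa_{kk}\le\hat w_k$ and $\log t\le t-1$. This gives
\[
\sum_k\kappa_{kk}(U_k+V_k)\le\sum_k\hat w_kD_k+\eps\Big(1-\sum_k\kappa_{kk}\Big)\le\sum_k\hat w_kD_k+\frac\eps{\ell^2}\mathcal W.
\]

Now let $k'=k+j$ with $j\ne0$. By~\eqref{eq:cyclic}, (T1) and Jensen's inequality,
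\begin{align*}
\pi'(X_k\times Y_{k'})\,\pi(X_{k'}\times Y_k)
&\ge e^{-C\ell^2\|j\|^2/\eps}\int_{R_k}e^{u/\eps}d\tilde\pi\int_{R_{k'}}e^{v/\eps}d\pi\\
&\ge e^{-C\ell^2\|j\|^2/\eps}\,\hat w_kw_{k'}\,e^{(U_k+V_{k'})/\eps}.
\end{align*}
Hence
\[
U_k+V_{k'}\le C\ell^2\|j\|^2+\eps\log\frac{\pi'(X_k\times Y_{k'})}{\hat w_k}+\eps\log\frac{\pi(X_{k'}\times Y_k)}{w_{k'}}.
\]
Bound each logarithm using $\log t\le\|j\|^2\log(3+m)+t\,(3+m)^{-\|j\|^2}$. Multiply by $\kappa_{kk'}\le\hat w_k\wedge w_{k'}$ and sum, using (T2) for each $j$. The off-diagonal terms total at most
\[
\Big(C+\frac{2\eps\log(3+m)}{\ell^2}\Big)\mathcal W+2\eps\sum_{j\ne0}(3+m)^{-\|j\|^2}.
\]
By~\eqref{eq:epsh} and~\eqref{eq:ell}, this is $\lesssim\mathcal W+h/m$.
\end{proof}

To bound $\mathcal W$ we use the following lemma, which is proved in Appendix~\ref{app:matching}.

\begin{lemma}[Matching estimate]\label{lem:matching}
Let $Z\subset[0,1)^d$ be finite and let $n>0$ be real. Let $\rho$ be a finite measure on $Z$, and let $\hat\rho$ be a random nonnegative measure on $Z$ with $\E(\hat\rho(E)-\rho(E))^2\le\rho(E)/n$ for all $E\subset Z$. Define
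\[
\mathcal T:=\sup\big\{\hat\rho(\varphi)-\rho(\chi):\ |\varphi|,|\chi|\le1,\ \ \varphi(z)-\chi(z')\le\|z-z'\|^2\text{ on }Z\times Z\big\}.
\]
Then $\E\mathcal T\lesssim|Z|^{(1/2-2/d)_+}\sqrt{\rho(Z)/n}$, with a constant depending only on $d$.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:smooth}]
By Kantorovich duality, $\mathcal W=\hat w(\varphi)-w(\chi)$ for functions on the labels with $|\varphi|,|\chi|\le C$ and $\varphi(k)-\chi(k')\le\ell^2\|k-k'\|^2$. Split this expression over the classes of Lemma~\ref{lem:graphs}. Map each class injectively into $[0,1)^d$ by $k\mapsto\ell(a+b)$, followed by a fixed dilation and translation. After division by a constant, the restrictions of $\varphi$ and $\chi$ are admissible in Lemma~\ref{lem:matching}. Its variance hypothesis is~\eqref{eq:variance}. Therefore
\[
\E\mathcal W\lesssim\ell^{-(d/2-2)_+}\sum_\Gamma\sqrt{w(\Gamma)/n}\lesssim h^{-(d/4-1)_+}/\sqrt n.
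\]

If $m>1$, then Lemma~\ref{lem:local},~\eqref{eq:ell} and $|\Gamma|\lesssim\ell^{-d}$ give
\[
\E\sum_k\hat w_kD_k\lesssim h\sum_\Gamma\min\{w(\Gamma),m^{-2/3}\}\le\frac h{\sqrt m}\sum_\Gamma w(\Gamma)^{1/4}\lesssim\frac h{\sqrt m}.
\]
If $m=1$, the same bound follows from $D_k\le\tau$. Since $h/\sqrt m=h^{1-d/4}/\sqrt n$, Lemmas~\ref{lem:between} and~\ref{lem:onesample} complete the proof.
\end{proof}

\appendix

\section{Proof of the matching estimate}\label{app:matching}

Write $\eta=\hat\rho-\rho$. For a dyadic cube $P\subset[0,1)^d$, let $\ell_P$ be its side and $|P|$ its volume.

\subsection{Dimensions above four}

We use the usual dyadic matching~\cite{FG15,WB19}. First match as much mass as possible at each point, and then do the same within successively larger dyadic cubes. The mass left unmatched in $P$ is $|\eta(P)|$. It follows that
\[
\mathcal T\le|\eta(Z)|+4d\sum_P\ell_P^2|\eta(P)|.
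\]
At most $2^{id}\wedge|Z|$ cubes of side $2^{-i}$ meet $Z$. So for $d>4$,
\[
\E\mathcal T\lesssim\sqrt{\rho(Z)/n}\,\sum_{i\ge0}4^{-i}\sqrt{2^{id}\wedge|Z|}\lesssim|Z|^{1/2-2/d}\sqrt{\rho(Z)/n}.
\]

\subsection{Dimensions at most four}

By embedding, we may take $d=4$. The preceding argument now loses a logarithm, because every scale contributes equally. We will show that only the scales at which the density of $\rho$ drops are expensive, and that their contributions telescope.

Dividing both measures by $\rho(Z)$ replaces $n$ by $n\rho(Z)$, so we assume $\rho(Z)=1$. If $n\le1$, the bound $\mathcal T\le2+|\eta(Z)|$ suffices. Otherwise fix a dyadic length $\ell_0\in(n^{-1/4}/2,\,n^{-1/4}]$. All sums over cubes below run over dyadic cubes of side at least $\ell_0$. Let $\xi_P$ be the sum of $|\eta(P')|$ over the $16$ children $P'$ of $P$. Then
\begin{equation}\label{eq:xi}
\E\xi_P^2\le16\rho(P)/n.
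\end{equation}
Fix an admissible pair $(\varphi,\chi)$. We bound $\hat\rho(\varphi)-\rho(\chi)$ by a random variable that does not depend on the pair.

\paragraph*{Step 1: steep potentials incur a penalty.}
For $x\in[0,1)^4$, let
\[
\psi(x):=\max_{z\in Z}\{\varphi(z)-4\|x-z\|^2\},
\]
and let $r(x)\le2$ be the distance from $x$ to a chosen maximizer. Then $\psi$ is Lipschitz, $|\psi|\le17$, $\psi\ge\varphi$ on $Z$, and $\|\nabla\psi\|=8r$ almost everywhere.

Let $z\in Z$ and $t=\|x-z\|$. Testing admissibility at the maximizers for $z$ and for $x$ gives
\[
\chi(z)\ge\psi(z)+3r(z)^2,\qquad\chi(z)\ge\psi(x)+4r(x)^2-(r(x)+t)^2.
\]
Also $\psi(x)\ge\psi(z)-8r(z)t-4t^2$. If $t\le r(x)/4$, we conclude that
\begin{equation}\label{eq:gap}
\chi(z)-\psi(z)\ge\max\{3r(z)^2,\ 2r(x)^2-2r(x)r(z)\}\ge\tfrac34r(x)^2.
\end{equation}

Call a cube $Q$ \emph{steep} if it contains a point $x$ with $r(x)\ge8\ell_Q$. Let $\mathcal Q$ be the partition into maximal cubes that are steep or have side $\ell_0$. Define $\sigma:=\ell_Q$ on each $Q\in\mathcal Q$. By maximality $r\le16\sigma$, and by~\eqref{eq:gap} we have $\chi-\psi\ge\sigma^2-\ell_0^2$ on $Z$. Hence
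\[
\hat\rho(\varphi)-\rho(\chi)\le\eta(\psi)-\rho(\sigma^2)+\ell_0^2.
\]

\paragraph*{Step 2: dyadic expansion.}
Let $\psi_P$ and $\sigma_P$ denote Lebesgue averages over $P$. The $L^1$ Poincar\'e inequality gives $|\psi_{P'}-\psi_P|\lesssim\ell_P\sigma_P$ for each child $P'$ of $P$. On a cube of side $\ell_0$, we have $|\psi-\psi_P|\lesssim\ell_0\sigma_P$ and $(\hat\rho+\rho)(P)\le\xi_P+2\rho(P)$. Telescoping the averages yields
\[
\eta(\psi)\lesssim|\eta(Z)|+\sum_P\xi_P\ell_P\sigma_P+\ell_0\,\rho(\sigma).
\]
Applying Young's inequality to the last term, we get
\begin{equation}\label{eq:expansion}
\hat\rho(\varphi)-\rho(\chi)\le C|\eta(Z)|+C\ell_0^2+C\sum_P\xi_P\ell_P\sigma_P-\tfrac23\rho(\sigma^2).
\end{equation}
The first two terms have mean $O(n^{-1/2})$. Cubes $P$ with $\rho(P)=0$ contribute nothing, by~\eqref{eq:xi}.

\paragraph*{Step 3: small cubes.}
If $P$ is strictly contained in a member of $\mathcal Q$, then $\sigma$ is constant on $P$, and
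\[
C\xi_P\ell_P\sigma_P\le\frac{\ell_0}{6\ell_P}\int_P\sigma^2d\rho+C'\frac{\ell_P^3}{\ell_0}\frac{\xi_P^2}{\rho(P)}.
\]
The first terms sum to at most $\frac13\rho(\sigma^2)$. The sum of the second terms over \emph{all} cubes has mean $\lesssim\sum_P\ell_P^3/(\ell_0n)\lesssim\ell_0^{-2}/n\lesssim n^{-1/2}$.

\paragraph*{Step 4: large cubes.}
Every remaining cube $P$ is a union of members of $\mathcal Q$. Let $Q^{(j)}$ be the $j$th ancestor of $Q$, with $Q^{(0)}=Q$. A member $Q\in\mathcal Q$ contributes $8^{-j}\ell_Q^2$ to $\ell_P\sigma_P$ for $P=Q^{(j)}$. The unused penalty in~\eqref{eq:expansion} is $\frac13\sum_{Q\in\mathcal Q}\ell_Q^2\rho(Q)$. So what remains of~\eqref{eq:expansion} is at most
\begin{equation}\label{eq:coarse}
\sum_{j\ge0}\sum_Q\ell_Q^2\Big(C8^{-j}\xi_{Q^{(j)}}-\tfrac16\,2^{-j}\rho(Q)\Big)_+,
\end{equation}
where $Q$ now runs over \emph{all} cubes that have a $j$th ancestor. This no longer depends on $(\varphi,\chi)$.

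Put $s_Q:=\sqrt{\rho(Q)/|Q|}$. Fix $j$ and write $P=Q^{(j)}$.

If $s_Q\ge s_P/2$, then $\rho(Q)\ge16^{-j}\rho(P)/4$. By $(x-y)_+\le x^2/(4y)$ and~\eqref{eq:xi}, the term for $Q$ has mean $\lesssim2^{-j}\ell_Q^2/n$. These means sum to $O(2^{-j}\ell_0^{-2}/n)=O(2^{-j}n^{-1/2})$.

If $s_Q<s_P/2$, drop the penalty. By~\eqref{eq:xi}, the term has mean $\lesssim2^{-j}|Q|s_P/\sqrt n$. In this case $s_P\le4(s_P-s_Q)^2/s_P$. Summing over all $j$th generation descendants $Q$ of $P$, we have the identity
\[
\sum_Q|Q|\frac{(s_P-s_Q)^2}{s_P}=2\Big(|P|s_P-\sum_Q|Q|s_Q\Big).
\]
The numbers $A_i:=\sum_{\ell_Q=2^{-i}}|Q|s_Q$ lie in $[0,1]$ by Cauchy--Schwarz. So the means in this second case sum to at most
\[
\frac{C2^{-j}}{\sqrt n}\sum_i(A_i-A_{i+j})\le\frac{Cj2^{-j}}{\sqrt n}.
\]

Summing both cases over $j$ shows that~\eqref{eq:coarse} has mean $O(n^{-1/2})$. This proves Lemma~\ref{lem:matching}.\qed

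\section{Lower bounds}\label{app:lower}

Let $\alpha=d$ for Lipschitz costs and $\alpha=d/2$ for smooth costs, and write $h=h_\alpha$ and $m=nh^\alpha$. When $\eps=0$, terms with a factor $\eps$ are omitted.

If $\mu$ is a point mass and $\nu$ has two atoms with different costs, then estimating $S$ amounts to estimating a Bernoulli mean. This gives the lower bound $n^{-1/2}$ for every estimator. We may therefore assume that $h$ is smaller than any prescribed constant depending on $d$.

\subsection{Separated measures}

We use finite sets $Z$ with $K$ points, on which $c$ vanishes on the diagonal and has smallest off-diagonal value $H$, with $K\asymp H^{-\alpha}$.
\begin{itemize}
\item \emph{Grids.} Take $Z=\{0,\frac1M,\dots,\frac{M-1}M\}^d$ with $M$ even. The cost is $\|x-y\|/\sqrt d$ or $\|x-y\|^2/(2d)$.
\item \emph{Trees.} Take $Z=\{0,1\}^J$. For $x\ne y$ let $c(x,y)=2^{-j/d}$, where $j$ is the length of their common prefix. This is a finite ultrametric, so it embeds isometrically in a Euclidean space. With $L=1$ we have $N(t)\le2t^{-d}$ for $t\le1$.
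\end{itemize}
In each family, $H$ can be prescribed up to a constant factor. For $0<\theta<1$ with $\theta H\ge\eps$, direct summation gives
\[
G_\theta:=\max_x\sum_{y\ne x}e^{-\theta c(x,y)/\eps}\lesssim e^{-\theta H/\eps}.
\]
Let $\upsilon$ be the uniform measure on $Z$.

\begin{lemma}\label{lem:separated}
For all probability measures $\mu,\nu$ on $Z$,
\[
(1-\theta)S_0(\mu,\nu)-\eps G_\theta-\eps\chi^2(\nu\|\upsilon)\le S_\eps(\mu,\nu)-\eps\log K\le S_0(\mu,\nu).
\]
\end{lemma}

\begin{proof}
For a coupling $\gamma$, let $\mathsf H_\gamma$ be the conditional Shannon entropy of $y$ given $x$. Then
\[
\KL(\gamma\|\mu\otimes\nu)=\log K-\KL(\nu\|\upsilon)-\mathsf H_\gamma.
\]
The Gibbs inequality gives $0\le\mathsf H_\gamma\le\theta\gamma(c)/\eps+\log(1+G_\theta)$. Finally, $0\le\KL\le\chi^2$.
\end{proof}

\subsection{The plug-in estimator}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:lip} and~\ref{thm:smooth}]
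Take $\mu=\nu=\upsilon$ with $H\in[\Lambda h,C\Lambda h]$, where $\Lambda$ is a large constant. Then $K/n\asymp\Lambda^{-\alpha}/m$, so $K\le n$. Since $\E\chi^2(\hat\nu\|\upsilon)\le K/n$, Lemma~\ref{lem:separated} gives
\begin{equation}\label{eq:lower}
\E\hat S-S\ge\tfrac12\E S_0(\hat\mu,\hat\nu)-\eps G_{1/2}-\eps K/n.
\end{equation}

If $\upsilon(E)\in[1/n,1/2]$, comparison of second and fourth moments shows that $\E|\hat\mu(E)-\hat\nu(E)|\gtrsim\sqrt{\upsilon(E)/n}$. As $S_0$ is at least $H$ times the total variation distance, $\E S_0(\hat\mu,\hat\nu)\gtrsim H\sqrt{K/n}$.

By Lemma~\ref{lem:scale}(ii), we have $\eps\le H/\Lambda$ and $G_{1/2}\lesssim(3+m)^{-\Lambda/(2+2\alpha)}$. For large $\Lambda$ this gives $G_{1/2}\le\sqrt{K/n}$, uniformly in $m\ge1$. The two negative terms in~\eqref{eq:lower} then total at most $2\Lambda^{-1}H\sqrt{K/n}$. Fixing $\Lambda$ large enough, we obtain
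\[
\E\hat S-S\ge\tfrac14\E S_0(\hat\mu,\hat\nu)\gtrsim h^{1-\alpha/2}/\sqrt n.
\]

Only the Lipschitz case $d=2$ remains. On the tree,
\[
c(x,y)\gtrsim\sum_{j=1}^J2^{-j/2}\,\mathbf 1\{x,y\text{ have different prefixes of length }j\}.
\]
Applying the total variation bound at each level gives $\E S_0(\hat\mu,\hat\nu)\gtrsim J/\sqrt n$, and $J\asymp\log(3/h)$.
\end{proof}

\begin{proof}[Optimality of the exponent in Theorem~\ref{thm:fast}]
Take $\mu=\nu=\Leb$ and $c=\|x-y\|/\sqrt d$. Coupling independently within cubes of side about $\eps$ gives $S\lesssim\eps\log(3/\eps)$. On the other hand, $\E\hat S\ge\E\min_jc(x_1,y_j)\gtrsim n^{-1/d}$. For $\eps=n^{-1/d}/\log^2n$ and large $n$, the bias is therefore $\gtrsim n^{-1/d}$. This rules out every $\gamma<d-1$.
\end{proof}

\subsection{Arbitrary estimators}

As in~\cite{NWR22}, we reduce to estimating a total variation distance. We use the following fact from~\cite{LNS99,CL11}. For each even $D\ge2$, there are two probability measures on $[-1,1]$ whose moments agree up to order $D$ and whose first absolute moments differ by at least $1/(CD)$.

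\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Put $\lambda=\log(1/h)$, which we may assume is large. Choose $H\asymp h\lambda^2$, and let
\[
t_0:=\sqrt{K/(8n)}\asymp\lambda^{-\alpha}m^{-1/2}.
\]
Split $Z$ into $K/2$ pairs at cost $H$. For $t\in[-t_0,t_0]^{K/2}$, let $\nu_t$ give masses $(1\pm t_i)/K$ to the $i$th pair, and take $\mu=\upsilon$. Then $S_0(\upsilon,\nu_t)=\frac HK\sum_i|t_i|$.

Let $\theta=\lambda^{-3/2}$. Lemma~\ref{lem:scale}(ii) gives $\eps\lesssim H\lambda^{-2}$ and $G_\theta\lesssim(3+m)^{-\sqrt\lambda/C}\le t_0$. By Lemma~\ref{lem:separated},
\[
\Big|S_\eps(\upsilon,\nu_t)-\eps\log K-\frac HK\sum_i|t_i|\Big|\lesssim Ht_0\lambda^{-3/2}.
\]

Define two priors by drawing the $t_i/t_0$ independently from one or the other moment-matching law, with $D=2\lceil\log_2K\rceil\asymp\lambda$. The two prior means of $\frac HK\sum_i|t_i|$ differ by $\gtrsim Ht_0/\lambda$, and its standard deviation under each prior is at most $Ht_0/\sqrt K$. Hence there are two intervals, at distance $\gtrsim Ht_0/\lambda$, that contain $S$ with probability at least $0.9$ under the respective priors.

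It remains to compare the laws of the data. The numbers $n_i$ of observations in each pair have a law that does not depend on $t$. Given these numbers, the pairs are independent. The signs $s\in\{\pm1\}^{n_i}$ that record the positions within pair $i$ have density $\E\prod_l(1+t_is_l)$ with respect to the uniform law, where the expectation is over the prior. By Parseval's identity, the squared $L^2$ distance between the two densities is at most $4\sum_{j>D}\binom{n_i}jt_0^{2j}$. Since $\E\binom{n_i}j\le(2n/K)^j$, this has mean at most $2\cdot4^{-D}$. Summing over pairs, the total variation distance between the two laws of the data is at most $K2^{-D}\le1/K$.

Therefore every estimator has error $\gtrsim Ht_0/\lambda$ with probability bounded below under one of the priors. Finally, $Ht_0/\lambda\asymp h^{1-\alpha/2}\lambda^{1-\alpha}/\sqrt n$.
\end{proof}

\end{document}
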